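# Gradual desertification of stable stripe patterns in models of dryland vegetation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patterned drylands could lose their vegetation abruptly, by global collapse, or gradually, by the expansion of bare-soil domains. Numerical studies of water–biomass models have found only the first route, and the second has been argued to be impossible in such models. We prove that it occurs in two space dimensions, both in the model of Gilad et al. and in its simplified version. For an open set of parameters with weak water feedbacks, bare soil coexists with a stable, large-amplitude stripe pattern. Local clearings that cut the stripes destroy all the vegetation, in a time proportional to the distance between the clearings. A single bare band across the stripes expands indefinitely, behind stable fronts of speed $\pi D_b/(\text{stripe width})$ to leading order, where $D_b$ is the biomass diffusivity. We close with the cases that remain open.

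## I. Introduction

Vegetation in dry regions often organizes into stripes or spots separated by bare ground. Models attribute these patterns to feedbacks between plant growth and water transport, and they predict rainfall ranges in which a pattern and bare soil are both stable [1,2]. In such a range a local disturbance can create a bare-soil domain. If the domain expands, the ecosystem undergoes a gradual regime shift without any change in rainfall [3].

Zelnik et al. [1] looked for this process in five dryland models and found it in none. They concluded that three of the models, including the simplified Gilad model, allow only abrupt shifts. They left open whether water–biomass interactions suffice to make bare soil expand into a pattern.

Later work supported a negative answer. Zelnik, Uecker, Feudel and Meron [4] found fronts in which sparse uniform vegetation replaces a pattern. From numerical continuation and spatial dynamics, mainly in one dimension, they argued that bare soil cannot do the same in any reaction–diffusion model. Bare soil can invade *uniform* vegetation, although fingering may reverse the invasion [5,6]. The closest rigorous result is that of Jaïbi et al. [7], who constructed one-dimensional fronts between bare soil and periodically modulated vegetation. Those periodic states have no bare gaps, and their stability and that of the fronts were left open.

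Here we answer the question of Ref. [1] affirmatively. The mechanism needs two dimensions. Competition for water fixes the width and spacing of straight stripes. The end of a cut stripe is curved, however, and loses biomass by dispersal. When this loss outweighs the extra water available there, the end retreats and bare soil advances *along* the stripes.

The ingredients are known in other settings. They include curvature-driven interfaces [8], the translating "grim reaper" curve [9], the competition between line tension and lateral inhibition [10], and the absence of pinning for fronts perpendicular to stripes [11,12]. Our proofs adapt the spectral reduction for layered patterns [13,14], interface barriers [15,16], high-order expansions with spectral estimates [17,18], and exponentially weighted norms [19]. The new result is that stability of the pattern and its unending invasion by bare soil hold at the same parameters in the full dryland models.

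Section II introduces the models and the parameter regime. Section III states and proves three theorems, and Section IV discusses their scope.

## II. Models for water-limited vegetation

### A. Gilad et al. (G) model and its simplified (SG) version

The biomass $b$, soil water $w$ and surface water $h$ depend on $\mathbf x=(x,y)$ and obey

$$
\begin{aligned}
\partial_tb&=\nu P(b)\,\mathcal G_bw-b+D_b\nabla^2b,\\
\partial_tw&=Ih-\nu(1-\rho b)w-\gamma\mathcal T[b]\,w+D_w\nabla^2w,\\
\partial_th&=p-Ih+D_h\nabla^2(h^2).
\end{aligned}\tag{1}
$$

Here $p$ is the precipitation, $P(b)=b(1-b)(1+\eta b)^2$, and $I=\alpha(b+qf)/(b+q)$. Let $\Gamma_S$ be the normalized Gaussian of width $S$, with $\Gamma_0$ the Dirac mass, and let $S(b)=S_0(1+\eta b)$. The root terms are

$$
\mathcal G_bw(\mathbf x)=\int\Gamma_{S(b(\mathbf x))}(\mathbf x-\mathbf x')\,w(\mathbf x')\,d\mathbf x',\qquad
\mathcal T[b](\mathbf x)=\int\Gamma_{S(b(\mathbf x'))}(\mathbf x-\mathbf x')\,[b(1+\eta b)^2](\mathbf x')\,d\mathbf x'.
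$$

The choices $S_0=1$ and $S_0=0$ give the G and SG models of Ref. [1]. We treat them together.

### B. Weak-feedback regime

Assume $\eta>1/2$. Then $g=P/b$ rises from $g(0)=1$ to a single maximum and falls to $g(1)=0$. Its weighted mean $\bar g(b)=2b^{-2}\int_0^bP$ satisfies $\bar g'=2(g-\bar g)/b$. Hence $\bar g$ increases up to a first point $b_+\in(0,1)$ where $\bar g=g$, and $g'(b_+)<0$.

Set $p_M=1/g(b_+)<1$ and $F(b)=p_MP(b)-b$. Then $F$ vanishes with negative slope at $0$ and at $b_+$. Also $\int_0^bF$ is negative on $(0,b_+)$ and zero at $b_+$. Thus $p_M$ is the Maxwell point when the water is frozen at its bare-soil level.

With a small parameter $\varepsilon$ and $\kappa=\varepsilon^{10}$, we take

$$
\begin{gathered}
D_b=\varepsilon^2,\quad p=p_M+\kappa m,\quad \gamma=\kappa\nu\gamma_1,\quad \rho=\kappa\rho_1,\quad f=(1+\kappa f_1)^{-1},\\
\alpha=\alpha_0/f,\qquad D_w=\nu l_w^2,\qquad D_h=\alpha_0^2l_h^2/(2p).
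\end{gathered}
$$

The numbers $\nu,q,\alpha_0,l_w,l_h>0$ and $\gamma_1,\rho_1,f_1\ge0$ are fixed. Write $w=(p/\nu)(1+\kappa u)$, $h=(p/\alpha_0)(1+\kappa v)$ and $\iota(b)=b/(b+q)$. Then (1) becomes exactly

$$
\begin{aligned}
b_t&=\varepsilon^2\nabla^2b+F(b)+\kappa P(b)(m+p\,\mathcal G_bu),\\
\nu^{-1}u_t&=l_w^2\nabla^2u-u+v+f_1\iota(b)(1+\kappa v)+(\rho_1b-\gamma_1\mathcal T[b])(1+\kappa u),\\
\alpha_0^{-1}v_t&=l_h^2\nabla\cdot[(1+\kappa v)\nabla v]-v-f_1\iota(b)(1+\kappa v).
\end{aligned}\tag{2}
$$

Throughout, $\varepsilon$ is sufficiently small. The letters $C$ and $\mu$ denote large and small positive constants, independent of $\varepsilon$, that may change from line to line. "Exponentially small" means $O(e^{-\mu/\varepsilon})$.

By the maximum principle, $0\le b\le1$ is preserved, and $u,v$ remain $O(1)$ if they are so initially. Solutions are therefore global and satisfy

$$
|b_t-\varepsilon^2\nabla^2b-F(b)|\le C\kappa b.\tag{3}
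$$

In particular, bare soil is stable, since $F'(0)<0$.

### C. Interfaces and their interaction

Let $U(\zeta)$ be the increasing solution of $U''+F(U)=0$ that joins $0$ to $b_+$. Center it so that $\int\zeta U'^2=0$, and put $\sigma=\int U'^2$. The operator $L_0=-\partial_\zeta^2-F'(U)$ is nonnegative, with the isolated simple eigenvalue $0$ and eigenfunction $U'$.

Fix a small $\delta>0$. Let $\chi$ be a smooth even cutoff, nonincreasing in $|r|$, equal to $1$ for $|r|\le\delta$ and to $0$ for $|r|\ge2\delta$. The nondecreasing function

$$
U_\varepsilon(r)=\chi(r)U(r/\varepsilon)+(1-\chi(r))\,b_+\mathbf 1_{r>0}
$$

solves $\varepsilon^2U_\varepsilon''+F(U_\varepsilon)=0$ up to an exponentially small error. Stripes of width $2A$ and period $2L$ are approximated by $b_0(x)=U_\varepsilon(A-|x|)$ on $|x|\le L$, extended periodically. Their edges are $x_0=-A$, $x_1=A$ and $x_{j+2}=x_j+2L$.

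Set $\kappa=0$ in the stationary water equations and take $b=b_+\mathbf 1_\Sigma(x)$ for a set $\Sigma\subset\mathbb R$. Fourier transformation gives

$$
\int_0^{b_+}P(b')\,(\Gamma_{S(b')}*u)\,db'=-M*\mathbf 1_\Sigma,\tag{4}
$$

where

$$
\hat M(k)=\frac{\int_0^{b_+}P(b)e^{-S(b)^2k^2/2}db}{1+l_w^2k^2}
\left[\gamma_1b_+(1+\eta b_+)^2e^{-S(b_+)^2k^2/2}-\rho_1b_+-\frac{f_1\iota(b_+)\,l_h^2k^2}{1+l_h^2k^2}\right].
$$

Positive values of the even, continuous kernel $M$ represent competition. We assume one of two conditions:

- $f_1>0$ and $l_h>l_w$, so that runoff travels farther than soil water.
- $f_1=0$ and $\gamma_1(1+\eta b_+)^2>\rho_1$, so that uptake outweighs shading.

Let $l=l_h$ in the first case and $l=l_w$ in the second. The poles of $\hat M$ nearest the real axis are $\pm i/l$, and the coefficient of $(1+l^2k^2)^{-1}$ there is positive. Shifting the inversion contour shows that $M(x)e^{|x|/l}$ has a positive limit as $|x|\to\infty$.

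Call $(A,L)$, with $A<L$, *admissible* if

$$
A>\frac\pi4\max(l_w,l_h),\qquad
\min\{M(2A),M(2L-2A)\}>2\sum_{|j|\ge2}j^2|M(x_j-x_0)|.\tag{5}
$$

The sum is $O(e^{-2L/l})$. Hence every pair with $A$ and $L-A$ large enough is admissible.

## III. Results of analytical model studies

Fix an admissible pair and put

$$
c=\frac{\pi}{2A},\qquad V=\varepsilon^2c=\frac{\pi D_b}{2A}.
$$

We first construct a stable stripe pattern. At the same parameter values, we then follow its response to scattered clearings and to a single bare band.

### A. Bistability of stripes and bare soil

**Theorem 1.** *For a suitable $m=m_0(A)+o(1)$, system (2) has an even, $2L$-periodic stationary solution $(b_s,u_s,v_s)(x)$ with $b_s>0$ and*

$$
\|b_s-b_0\|_\infty\le C\kappa\varepsilon^{-1/2}.\tag{6}
$$

*Every mode $e^{\lambda t+iky}Z(x)$ of the linearization, with $k,\omega$ real and $Z(x+2L)=e^{i\omega}Z(x)$, has $\operatorname{Re}\lambda<0$. The only exception is the translation mode, which is algebraically simple. The parameters of (1) obtained in this way contain an open set.*

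*Proof.* **Existence.** Let $e_j$ be the restriction of $b_0'$ to $|x-x_j|\le2\delta$, normalized in $L^2$. Let $\Pi$ be the orthogonal projection onto the span of the $e_j$, and let $L_\varepsilon=-\varepsilon^2\partial_x^2-F'(b_0)$. Each $L_\varepsilon e_j$ is exponentially small. Away from the edges, $-F'(b_0)\ge\mu$. The gap of $L_0$ and a partition of unity, which costs $O(\varepsilon^2)$, therefore give

$$
\langle L_\varepsilon\varphi,\varphi\rangle\ge\mu\left(\|\varphi\|_2^2+\varepsilon^2\|\varphi'\|_2^2\right)\quad\text{if }\Pi\varphi=0.\tag{7}
$$

This holds on the line and on one period.

For given $b$, the stationary water equations are an $O(\kappa)$ perturbation of an invertible triangular linear system. They have a solution $u[b],v[b]$ that is bounded in $W^{2,\infty}$ and Lipschitz in $b\in L^\infty$. Put $b=b_0+\kappa\varphi$ with $\varphi$ even and periodic and $\Pi\varphi=0$. Up to exponentially small terms, we must solve

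$$
L_\varepsilon\varphi=P(b)\,(m+p\,\mathcal G_bu[b])+O(\kappa\varphi^2).
$$

We use the norm in (7), which controls $\varepsilon^{1/2}\|\varphi\|_\infty$. Multiply the equation by $b_0'$ and integrate over $(-L,0)$. By (4), the result is $m=m_0(A)+o(1)$, where

$$
m_0(A)=p_M\,(M*\mathbf 1_\Sigma)(A)\Big/\int_0^{b_+}P,\qquad \Sigma=[-A,A]+2L\mathbb Z .
$$

On bounded sets, the $o(1)$ term has Lipschitz constant $o(1)$ in $(\varphi,m)$. By (7), the complementary equation expresses $\varphi$ as a bounded map with Lipschitz constants $o(1)$ in $\varphi$ and $O(1)$ in $m$. Substituting the first relation into the second gives a contraction, and (6) follows. The maximum principle excludes a small nonpositive minimum, so $b_s>0$.

The resulting $m$ is continuous in $A$. At fixed $L$,

$$
\frac{d}{dA}(M*\mathbf 1_\Sigma)(A)=2\sum_{j\ \rm odd}M(x_j-x_0)>0
$$

by (5). So the values of $m$ cover an interval as $A$ varies. All estimates in this paper are locally uniform in the fixed parameters, which gives the open set.

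**Reduction to edge displacements.** Suppose $\operatorname{Re}\lambda\ge0$. The linearized water equations are uniformly coercive. Eliminating them leaves

$$
\left(\lambda+\varepsilon^2k^2+L_\varepsilon+V_1-\kappa H(\lambda,k)\right)\varphi=0.\tag{8}
$$

Here $V_1$ is multiplication by a function of size $O(\kappa\varepsilon^{-1/2})$. The term $H\varphi$ is $pP(b_s)\mathcal G_{b_s}$ applied to the soil-water response to $\varphi$. Coercivity and the resolvent identity give

$$
\|H\|\le C,\qquad \|H(\lambda,k)-H(0,0)\|\le C(|\lambda|+k^2).
$$

These bounds and (7) persist after conjugation by $e^{\Omega(x)}$, provided $|\Omega'|$ is small and $\Omega$ is constant on the support of each $e_j$. Such weights admit bounded $\varphi$. They also turn operator bounds into exponential decay of matrix entries.

Use (7) to solve (8) for $(1-\Pi)\varphi$. The coefficients $a_j=\int\varphi e_j$ are then not all zero, and they obey

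$$
(\lambda+\varepsilon^2k^2)a+E(\lambda,k)a=0,\qquad a_{j+2}=e^{i\omega}a_j,\tag{9}
$$

where

$$
\begin{gathered}
E_{ij}=\langle e_i,(V_1-\kappa H)e_j\rangle+O(\kappa^2/\varepsilon)\,e^{-\mu|i-j|},\\
|E_{ij}(\lambda,k)-E_{ij}(0,0)|\le C\kappa(|\lambda|+k^2)\,e^{-\mu|i-j|}.
\end{gathered}
$$

Write $E^0=E(0,0)$. The operator $H(0,0)$ has a bounded, exponentially decaying integral kernel, and $\|e_j\|_1=O(\varepsilon^{1/2})$. Thus $|E^0_{0j}|\le C\kappa\varepsilon e^{-\mu|j|}$ for $j\ne0$.

Near $x_j$ we have $e_j\sim(\varepsilon/\sigma)^{1/2}b_0'$. Changing the integration variables at $x_0$ and $x_j$ from $x$ to $b_0$ and using (4), we obtain for each fixed $j\ne0$

$$
\frac{E^0_{0j}}{\kappa\varepsilon}\longrightarrow\frac{p_M}{\sigma}(-1)^jM(x_j-x_0).\tag{10}
$$

Symmetry determines the diagonal. Periodicity and reflection give $E^0_{i+2,j+2}=E^0_{1-i,1-j}=E^0_{ij}$. The translation mode $b_s'$ has equal nonzero coefficients, so $\sum_jE^0_{ij}=0$ exactly.

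**Sign of the eigenvalues.** Normalize $|a_0|^2+|a_1|^2=1$ and let $D=\max_j|a_{j+1}-a_j|$. These symmetries give

$$
\mathcal Q:=\sum_{i=0,1}\bar a_i(E^0a)_i=\sum_{j\ne0}E^0_{0j}Q_j,\qquad
Q_j=\bar a_0(a_j-a_0)+\bar a_1(a_{1-j}-a_1).
$$

For odd $j$, $Q_j=-|a_j-a_0|^2$. For $j=2n$,

$$
Q_j=\cos n\omega-1+i\,(|a_0|^2-|a_1|^2)\sin n\omega .
$$

Since $|a_i||e^{in\omega}-1|\le|j|D$ and $\big||a_0|-|a_1|\big|\le D$, both cases give $|Q_j|\le2j^2D^2$. Moreover, $-Q_1-Q_{-1}\ge D^2$. Hence (5), (10) and dominated convergence yield

$$
\operatorname{Re}\mathcal Q\ge\mu\kappa\varepsilon D^2,\qquad|\mathcal Q|\le C\kappa\varepsilon D^2 .
$$

Equation (9) implies $\lambda+\varepsilon^2k^2+\mathcal Q=O(\kappa)(|\lambda|+k^2)$. Taking moduli gives $|\lambda|\le C(\varepsilon^2k^2+\kappa\varepsilon D^2)$. Taking real parts, and using $\kappa\ll\varepsilon^2$, then gives

$$
\operatorname{Re}\lambda\le-\mu(\varepsilon^2k^2+\kappa\varepsilon D^2).
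$$

So $k=D=\lambda=0$ and $a$ is constant, which is the translation mode. On odd periodic functions with $k=0$, (9) is the scalar analytic equation $\lambda(1+O(\kappa))=0$. Its zero is simple, so there is no Jordan chain. ∎

The generalized principle of linearized stability [20] applies to quasilinear parabolic equations. It requires that zero be a semisimple eigenvalue whose eigenspace is tangent to a manifold of equilibria, and that the remaining spectrum lie in the open left half-plane. Nearby solutions then stay close and converge exponentially to an equilibrium on that manifold.

The stripes are therefore nonlinearly stable, up to translation, on every periodic rectangle that fits the pattern. The required smallness of $\varepsilon$ does not depend on the rectangle.

### B. Gradual shifts induced by local disturbances

A *clearing* is a rectangle spanning one cell $|x-2nL|\le L$ on which $b$ is set to zero at $t=0$. Clearings in different cells may be placed independently. The initial state is otherwise the stripe pattern on the whole plane.

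**Theorem 2.** *For each $\tau\in(0,1)$ there is an $R_0$, independent of $\varepsilon$, with the following property. Suppose clearings of length at least $R_0$ cut every stripe into pieces of length at most $\Lambda\le\varepsilon^{-6}$.*

*(i) For $t\ge(1+\tau)(\Lambda+R_0)/(2V)$ we have $b\le\varepsilon^9$ everywhere, and $b\to0$ uniformly as $t\to\infty$.*

*(ii) At the center of a piece of length $\Lambda'$, we have $b\ge b_+-\varepsilon^9$ for $0\le t\le(1-\tau)(\Lambda'-R_0)/(2V)$.*

The shift is thus complete, and its duration grows linearly with the distance between disturbances.

*Proof.* Consider convex sets whose boundaries have bounded curvature $K$ and move inward with speed $\varepsilon^2\vartheta K$. Let $r$ be the signed distance to the boundary, positive inside. We may decrease $\delta$ in this proof, so that $r$ is smooth for $|r|\le3\delta$. There $r_t=-\varepsilon^2\vartheta K$ and $\nabla^2r=-K/(1-rK)$.

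Define $b^\pm=U_\varepsilon(r\pm C_1\kappa t)\pm\kappa/\varepsilon$. We only need times $t\le C\varepsilon^{-8}$, for which $C_1\kappa t<\delta$. Then

$$
b^\pm_t-\varepsilon^2\nabla^2b^\pm-F(b^\pm)
=U_\varepsilon'\left[\varepsilon^2K\Big(\frac1{1-rK}-\vartheta\Big)\pm C_1\kappa\right]\mp\frac\kappa\varepsilon F'(U_\varepsilon)+o(\kappa).
$$

Take $\vartheta<1$ for $b^+$ and $\vartheta>1$ for $b^-$. For small $\delta$, the curvature term has the sign $\pm$. At every point, either $F'(U_\varepsilon)\le-\mu$ or $U_\varepsilon'\ge\mu/\varepsilon$. For large $C_1$, the right side therefore has the sign $\pm$ and modulus at least $\mu\kappa/\varepsilon$. By (3), $b^+$ is an upper barrier and $b^-$ is a lower barrier.

(i) Center a piece of length $\Lambda'$ at the origin. Choose $A'\in(A,L)$ and $\vartheta<1$ so that $c'=\pi/(2A')$ satisfies $\vartheta c'>c/(1+\tau)$. Take $\delta$ with $A+4\delta<A'<L-4\delta$. The set

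$$
|x|<A',\qquad y>-\Lambda'/2-R_1+\varepsilon^2\vartheta c't-\frac1{c'}\log\cos c'x
$$

moves by the required law, and so does its mirror image in $y$. For a large fixed $R_1$, both initially contain the rectangle $|x|\le A+\delta$, $|y|\le\Lambda'/2$ at depth at least $2\delta$.

The minimum of their two barriers $b^+$ is an upper barrier. It equals $\kappa/\varepsilon$ outside the rectangle $|x|\le A'+3\delta$, $|y|\le\Lambda'/2+R_1+3\delta$. If $R_0>2R_1+6\delta$, the rectangles of different pieces are disjoint. The barriers then join into one upper barrier on the plane, which lies above the initial biomass by (6).

Once each tip has moved a distance $\Lambda/2+R_1+3\delta$, this barrier is the constant $\kappa/\varepsilon=\varepsilon^9$. From then on, (3) gives $b_t\le\varepsilon^2\nabla^2b-\mu b$.

(ii) Choose $A''<A$ and $\vartheta>1$ so that $c''=\pi/(2A'')$ satisfies $\vartheta c''<c/(1-\tau)$, and take $3\delta<A-A''$. The ovals

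$$
|x|<A'',\qquad \cos c''x>e^{T}\cosh c''y,\qquad T=T_0+\varepsilon^2\vartheta c''^2t,
$$

move by the required law and have uniformly bounded curvature for $T\le-1$ [21]. Take $T_0=\log2-c''(\Lambda'/2-3\delta)$. The initial oval then lies at depth at least $3\delta$ in the piece, so $b^-\le b$ initially by (6).

Until $T=-1$, we have $b^-=b_+-\kappa/\varepsilon$ at the origin. This lasts for the stated time if $R_0$ is large enough. ∎

### C. Desertification fronts that propagate indefinitely

Theorem 2 concerns times much shorter than $1/(\kappa\varepsilon)$, the time on which water feedbacks move a stripe edge. It leaves open whether the extra water from a growing bare domain eventually stops the expansion, as the argument of Ref. [1] suggests. We now show that it does not.

Consider solutions that are $2L$-periodic in $x$ and even in $y$. For a front position $Y$, put $\xi=y-Y$ and

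$$
\|\varphi\|^2=\int_0^\infty\!\!\int_{-L}^L\varphi^2e^{c\xi}\,dx\,dy .
$$

In this subsection $\langle\cdot,\cdot\rangle$ is the corresponding inner product.

**Theorem 3.** *There is a profile $\Phi_*(x,\xi)$, zero for $\xi\le-1$ and satisfying $|\Phi_*-b_s|\le C\varepsilon^{-1}e^{-3c\xi/4}$, with the following property. Suppose that initially $0\le b\le1$ and, for some $Y=Y_0\ge3$,*

$$
\|b-\Phi_*\|+\|b-\Phi_*\|_\infty\le\varepsilon^6,\qquad
\|(u-u_s,v-v_s)\|+\|(u-u_s,v-v_s)\|_\infty\le1 .
$$

*Then there is a function $Y(t)$, with $Y(0)=Y_0+O(\varepsilon^6)$, such that for all $t>0$*

$$
\dot Y=V\,(1+O(\varepsilon^2)),\qquad
\sup_{x,y}\big|b(x,y,t)-\Phi_*(x,|y|-Y(t))\big|\le C\varepsilon^5 .
$$

*Moreover, $b\le2e^{-(1-\varepsilon)Vt}\cosh y$, so the vegetation dies at every point. The allowed initial states include ones that equal the stripe pattern outside a band of finite width.*

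We construct $\Phi_*$, prove a spectral gap around it, and then control the nonlinear evolution.

**Construction of the profile.** The curve $\xi=-c^{-1}\log\cos cx$ has asymptotes $x=\pm A$. In terms of arclength $s$ from the tip, its height is $c^{-1}\log\cosh cs$, its curvature is $K=c\operatorname{sech}cs$, and its inward normal is $(-\tanh cs,\operatorname{sech}cs)$.

Let $r=\varepsilon z$ be the signed distance from the curve, and let $J=1-rK$. For a speed $\varepsilon^2\hat c$ with $\hat c=c(1+\varepsilon\beta)$, define

$$
\mathcal E[W]=\varepsilon^2\nabla^2W+\varepsilon^2\hat c\,W_\xi+F(W).
$$

In the tube $|r|\le2\delta$ this reads

$$
\mathcal E[W]=W_{zz}+F(W)+\varepsilon^2\left[K\Big(\beta-\frac{zK}{J}\Big)W_z+\frac1J\Big(\frac{W_s}{J}\Big)_s+\frac{\hat c\tanh cs}{J}W_s\right].
$$

With $\zeta=z-\theta(s)$, we substitute

$$
W=U(\zeta)+\sum_{n=0}^8\varepsilon^{n+2}W_n(\zeta,s),\qquad
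\theta=\sum_{n=1}^8\varepsilon^n\theta_n(s),\qquad
\beta=\sum_{n=1}^8\varepsilon^n\beta_n .
$$

Set $\theta_0=\beta_0=0$. Order $\varepsilon^{n+2}$ gives

$$
L_0W_n=(\beta_nK-\mathcal J\theta_n)U'+G_n,\qquad
\mathcal J\theta=(\theta'+c\tanh(cs)\,\theta)'.\tag{11}
$$

Here $G_0=-K^2\zeta U'$, and $G_n$ involves only earlier coefficients.

We solve (11) inductively among functions that are even in $s$ and whose derivatives of all orders are $O(e^{-\mu|\zeta|-3c|s|/4})$. For $\theta_n$ we require the same decay in $s$. Each term of $G_n$ contains a factor decaying in $\zeta$ and a factor decaying in $s$, so $G_n$ belongs to this class.

Let $g_n=\sigma^{-1}\int G_nU'd\zeta$. The solvability condition is $\mathcal J\theta_n=\beta_nK+g_n$. For $n=0$ it holds by the centering of $U$. For $n\ge1$, use $\int_0^\infty K\,ds=\pi/2$ and take

$$
\beta_n=-\frac2\pi\int_0^\infty g_n,\qquad
\theta_n(s)=\operatorname{sech}cs\int_0^s\cosh cs'\int_0^{s'}(\beta_nK+g_n)\,ds''\,ds'.
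$$

The inner integral is odd and $O(e^{-3c|s'|/4})$, so $\theta_n$ has the required parity and decay. Inverting $L_0$ on the complement of $U'$ gives $W_n$ and completes the induction. Note that $\theta=O(\varepsilon)$ and $\hat c=c+O(\varepsilon^2)$.

Let $\Phi=\chi W+(1-\chi)b_+\mathbf 1_{r>0}$, extended by the constants $0$ and $b_+$ outside the tube and periodically in $x$. For large $\xi$ in the tube, $|s|=\xi+O(1)$ and $r=A-|x|+O(e^{-c\xi})$, with the same bound on derivatives of the last error. Hence, for $\xi\ge-1$,

$$
|\Phi-b_0|\le C\varepsilon^{-1}e^{-3c\xi/4},\qquad
|\mathcal E[\Phi]-\mathcal E[b_0]|\le C\kappa e^{-3c\xi/4}.
$$

Choose a smooth step $\chi_+(\xi)$ equal to $0$ for $\xi\le0$ and to $1$ for $\xi\ge1$. Put $\Phi_*=\Phi+\chi_+(b_s-b_0)$. The residual

$$
R=\mathcal E[\Phi_*]+\kappa P(\Phi_*)(m+p\,\mathcal G_{\Phi_*}u_s)
$$

vanishes for $\xi\le-1$ and satisfies

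$$
|R|\le C\varepsilon^8e^{-3c\xi/4},\qquad\|R\|\le C\varepsilon^8 .\tag{12}
$$

For $|\xi|\le1$, this follows from (6) and the equation for $b_s$. For $\xi\ge1$, subtract that equation. What remains is $\mathcal E[\Phi]-\mathcal E[b_0]+O\big((\kappa+|b_s-b_0|)\,|\Phi-b_0|\big)$, which obeys the stated bound.

Where $\Phi_*$ is negative it is $O(\varepsilon^2)$, so the reaction terms in $R$ are at least $\mu|\Phi_*|$ there. The maximum principle and (12) give $\Phi_*\ge-C\varepsilon^8e^{-3c\xi/4}$. Thus $(\max(\Phi_*,0),u_s,v_s)$ is an allowed initial state. It remains allowed if we replace the biomass by $b_s$ for $\xi\ge C|\log\varepsilon|$. This proves the last assertion of the theorem.

**Spectral gap.** Put $\psi=\varepsilon^{1/2}\partial_\xi\Phi_*$. By construction, $\|\psi\|^2\to\sigma\pi/c$ and $\|(\varepsilon\nabla)^n\psi\|\le C$ for $n\le2$. Define

$$
Q(\varphi)=\iint\left(\varepsilon^2|\nabla\varphi|^2-F'(\Phi_*)\varphi^2\right)e^{c\xi}-\frac{c\varepsilon^2}2\int_{y=0}\varphi^2e^{c\xi}dx .
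$$

**Lemma.** *If $Y\ge2$ and $\langle\varphi,\psi\rangle=0$, then $Q(\varphi)\ge\mu\varepsilon^2\|\varphi\|^2$.*

*Proof.* Take a smooth partition $\chi_1^2+\chi_2^2=1$, with $\chi_1(r)$ supported in $|r|<\delta$ and equal to $1$ for $|r|\le\delta/2$. On the support of $\chi_2$ we have $F'(\Phi_*)\le-\mu$. By the trace inequality, the boundary term is $O(\varepsilon)$ times the bulk term there. Hence $Q(\chi_2\varphi)\ge\mu\|\chi_2\varphi\|^2$.

In the tube, $e^{c\xi}dx\,dy=\varrho\cosh cs\,dr\,ds$, where

$$
\varrho=(1-rK)e^{rK}=1-\tfrac12r^2K^2+O(r^3).
$$

Let $e=(\varepsilon\sigma)^{-1/2}U'(\zeta)$, a unit vector in $L^2(dr)$. For each $s$, decompose

$$
\phi:=\varrho^{1/2}\chi_1\varphi=a(s)\,e+\phi^\perp,\qquad\int\phi^\perp e\,dr=0 .
$$

Write $|\cdot|_r$ for the norm of $L^2(dr)$. At fixed $s$, the normal derivative and the potential contribute

$$
\int\left(\varepsilon^2\phi_r^2-F'(U(\zeta))\phi^2+\varepsilon^2V_2\phi^2\right)dr,\qquad
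V_2=\frac{(\varrho^{1/2})_{rr}}{\varrho^{1/2}}-F''(U)W_0+O(\varepsilon).
$$

Differentiating $L_0U'=0$ gives $L_0U''=F''(U)U'^2$. With (11), this yields

$$
\int F''(U)W_0U'^2=\int U''L_0W_0=-K^2\int\zeta U'U''=\tfrac12\sigma K^2 .
$$

The first term of $V_2$ is $-K^2/2+O(r)$, so $\int V_2e^2dr=-K^2+O(\varepsilon)$. Since $V_2$ is bounded, the gap of $L_0$ and Young's inequality bound this contribution below by

$$
\mu|\phi^\perp|_r^2-\varepsilon^2(K^2+C\varepsilon)a^2 .
$$

For the tangential derivative, we use $|e_s|_r=O(\varepsilon)$ and $\varrho_s=O(r^2)$. The Cauchy–Schwarz inequality against $Je$ gives

$$
\int J^{-2}\Big(\phi_s-\frac{\varrho_s}{2\varrho}\phi\Big)^2dr\ge(1-C\varepsilon)a'^2-C\varepsilon|\phi|_r^2 .
$$

The partition costs $O(\varepsilon^2)\varphi^2$ on $\delta/2\le|r|\le\delta$. Since $e$ is exponentially small there, this cost can be absorbed. We obtain

$$
Q(\varphi)\ge\int\Big\{\varepsilon^2\big[(1-C\varepsilon)a'^2-(K^2+C\varepsilon)a^2\big]+\mu|\phi^\perp|_r^2\Big\}\cosh cs\,ds+\mu\|\chi_2\varphi\|^2.\tag{13}
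$$

Put $\tilde a=a\cosh cs$. Integration by parts gives

$$
\int(a'^2-K^2a^2)\cosh cs\,ds=\int\tilde a'^2\operatorname{sech}cs\,ds .
$$

For $s\ge0$ we have $\int_s^\infty\operatorname{sech}cs'\,ds'\le(\pi/2c)\operatorname{sech}cs$. Another integration by parts and Cauchy–Schwarz therefore give

$$
\int(\tilde a-\tilde a(0))^2\operatorname{sech}cs\,ds\le(\pi/c)^2\int\tilde a'^2\operatorname{sech}cs\,ds .
$$

Replacing $\tilde a(0)$ by the weighted mean of $\tilde a$ can only decrease the left side. Thus

$$
\int(a'^2-K^2a^2)\cosh cs\,ds\ge\frac{c^2}{\pi^2}\int a^2\cosh cs\,ds-C\Big(\int a\,ds\Big)^2.\tag{14}
$$

Finally, $\psi=\sigma^{1/2}\operatorname{sech}(cs)\,e$ in the tube, up to a remainder of norm $O(\varepsilon)$. Orthogonality therefore gives $\int a\,ds=O(\varepsilon)\|\varphi\|$. Since

$$
\|\varphi\|^2=\int(a^2+|\phi^\perp|_r^2)\cosh cs\,ds+\|\chi_2\varphi\|^2,
$$

inequalities (13) and (14) prove the lemma. ∎

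*Proof of Theorem 3.* On $y\ge0$, write $b=\Phi_*(x,y-Y(t))+\varphi$, $u=u_s+\tilde u$ and $v=v_s+\tilde v$. Determine $Y$ by $\langle\varphi,\psi\rangle=0$. The derivative of this condition with respect to $Y$ is $\varepsilon^{-1/2}\|\psi\|^2+O(\|\varphi\|/\varepsilon)$, so the implicit function theorem applies. At $t=0$ it moves $Y_0$ by $O(\varepsilon^{13/2})$, leaving $\|\varphi\|\le C\varepsilon^6$ and $\|\varphi\|_\infty\le C\varepsilon^5$.

Consider the maximal time interval on which

$$
\|\varphi\|+\|\varphi\|_\infty<\varepsilon^4,\qquad\|(\tilde u,\tilde v)\|<\varepsilon^{-2},\qquad Y>2.\tag{15}
$$

We will improve each bound by a margin independent of time. With $d=\dot Y-\varepsilon^2\hat c$, the perturbation satisfies

$$
\varphi_t=\varepsilon^2\nabla^2\varphi+F'(\Phi_*)\varphi+d\,\varepsilon^{-1/2}\psi+R+N,\qquad
|N|\le C\left(\varphi^2+\kappa|\varphi|+\kappa|\mathcal G_b\tilde u|\right).\tag{16}
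$$

The root kernels and their $b$-derivatives are dominated by a multiple of one fixed Gaussian. They therefore act boundedly in the weighted norm. By (12) and (15), $\|R+N\|\le C\varepsilon^8$.

*Front speed.* Differentiate the orthogonality condition, insert (16), and move the Laplacian onto $\psi e^{c\xi}$. The bounds on $\psi$ give

$$
|d|\le C(\|\varphi\|+\varepsilon^8).\tag{17}
$$

Thus $\dot Y=V+O(\varepsilon^4)>0$.

*Water.* Multiply the equation for $\tilde v$ by $\tilde ve^{c\xi}$ and integrate. Use $\dot Y>0$, the boundedness of $v_s'$, and $\tilde v_y^2+c\tilde v\tilde v_y\ge-c^2\tilde v^2/4$. This gives

$$
\frac1{2\alpha_0}\frac d{dt}\|\tilde v\|^2\le-\Big(1-\frac{l_h^2c^2}4-C\kappa\Big)\|\tilde v\|^2+C\|b-b_s\|\,\|\tilde v\| .
$$

The same estimate holds for $\tilde u$, with $\nu,l_w$ in place of $\alpha_0,l_h$ and with $\|\tilde v\|$ added to $\|b-b_s\|$. The first condition in (5) makes both damping rates positive. Since $\|b-b_s\|\le C/\varepsilon$, we obtain $\|(\tilde u,\tilde v)\|\le C/\varepsilon$.

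*Biomass.* Multiply (16) by $\varphi e^{c\xi}$ and integrate, using $\varphi_y=0$ at $y=0$. The term in $\psi$ drops out, and the lemma gives

$$
\frac12\frac d{dt}\|\varphi\|^2=-Q(\varphi)+\frac c2(V-\dot Y)\|\varphi\|^2+\langle R+N,\varphi\rangle
\le-\mu\varepsilon^2\|\varphi\|^2+C\varepsilon^8\|\varphi\| .
$$

Hence $\|\varphi\|\le C\varepsilon^6$, and $|d|\le C\varepsilon^6$ by (17).

The last three terms in (16) are now $O(\varepsilon^5)$ pointwise. Apply the local parabolic $L^2$–$L^\infty$ estimate on cylinders of radius $\varepsilon$ and unit duration, including the initial data when $t<1$. For $\xi\ge-1$ it gives

$$
|\varphi|\le C(\varepsilon^{-1}\varepsilon^6+\varepsilon^5)\le C\varepsilon^5 .
$$

For $\xi\le-1$ we have $\varphi=b<\varepsilon^4$, so (3) gives $b_t\le\varepsilon^2\nabla^2b-\mu b$. The maximum principle extends the bound $C\varepsilon^5$ to this region.

All bounds in (15) have been improved, so they hold for all time. Finally, consider the region $|y|\le1+(1-\varepsilon)Vt$, which lies in $|y|\le Y-1$. The function $2e^{-(1-\varepsilon)Vt}\cosh y$ is a supersolution of $b_t=\varepsilon^2\nabla^2b-\mu b$ there. It is at least $1$ at $t=0$, on the boundary of the region and outside it. It therefore bounds $b$ everywhere. ∎

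## IV. Discussion

In the G and SG models, bare soil can expand into a stable periodic pattern under constant rainfall, without erosion, grazing or noise. This answers the first open question of Ref. [1]. It also shows that the SG model, classified there as allowing only abrupt shifts, allows gradual ones. The general impossibility proposed in Ref. [4] does not hold in two dimensions.

The water advantage of plants at the rim of a pattern is still present. The same competition, expressed by $M>0$, stabilizes the stripes in Theorem 1. It changes the speed of an edge by $O(\kappa\varepsilon)$, whereas curvature drives a stripe end at a speed of order $\varepsilon^2$. One-dimensional calculations have no stripe ends, so our theorems are compatible with the one-dimensional computations of Refs. [1,4].

Several questions remain open. The first concerns the strength of the feedbacks. Our parameter set is open, but its water feedbacks are very weak, and we do not claim that it contains field-calibrated values. The exponent in $\kappa=\varepsilon^{10}$ was chosen to simplify the estimates. Comparing the two speeds suggests that the mechanism persists whenever $\kappa\ll\varepsilon$, but we have not proved this.

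The second concerns the disturbances. Theorem 2 allows clearings in arbitrary positions but limits their separation, and Theorem 3 allows unlimited travel but assumes an aligned band. Both require every stripe to be cut. We have not determined the long-time outcome when some stripes remain intact.

Finally, we have not settled whether bare soil can invade a stable *spot* pattern. Nor have we treated hybrid states or the other three models of Ref. [1].
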